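\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\SLN}{\mathrm{SL}(N,\BC)}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CV}{\mathcal V}
\newcommand{\CD}{\mathcal D}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
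\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\Large\bf BRANES IN THE SL$(N,\BC)$/SU$(N)$ MODEL}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We determine the exact couplings of closed strings to maximally symmetric
branes in the WZNW model on $\SLN/\SU(N)$, for every $N$ and every unbroken
group $\SU(p,q)$. For $N=2$ these are the $AdS_2$ and spherical branes of
Ponsot, Schomerus and Teschner, to our knowledge the only case solved so far.
The couplings follow from $N-1$ factorization constraints, whose coefficients
we compute in closed form. The annulus amplitude between any of our branes and
a compact one is evaluated at arbitrary relative position and without a
cut-off. It is a finite sum of characters of a twisted current algebra.
Conversely, under the usual bootstrap assumptions and a growth bound, every
solution of these conditions is an integer combination of ours. In particular,
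at most one of the $N-1$ classical moduli of a brane remains continuous.
\end{quote}

\section{Introduction}

The WZNW model whose target is the space $X_N=\SLN/\SU(N)$ of positive
Hermitian matrices with unit determinant is one of the basic non-compact
conformal field theories. It arises whenever one integrates over the gauge
field of a coset model \cite{GK,Ga}. For $N=2$ the target is the Euclidean
$AdS_3$, also called $H_3^+$. In that case the model has been solved by the
bootstrap \cite{Te} and constructed by probabilistic methods \cite{GKR}.

Branes are well understood for $N=2$. Ponsot, Schomerus and Teschner
\cite{PST} found the one-point functions of the $AdS_2$ and spherical branes
and an open string reflection amplitude, and they checked a regularized Cardy
condition. The $AdS_2$ one-point function was obtained independently in
\cite{LOP}, and the spherical case builds on \cite{GKS}. Later work treated
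strings between parallel branes \cite{Ri1}, the remaining disc correlators
\cite{HR,Ri3}, the boundary action \cite{FR1}, discrete branes \cite{Ri2} and
a second factorization constraint \cite{AF}.

For $N\geq3$ we know of no exact boundary state. Much of the progress just
listed rests on the relation between the $H_3^+$ model and Liouville theory,
which has no direct extension to higher rank \cite{HS,Ri4}. The closest
results are those of Fateev and Ribault \cite{FR2} on branes in a different
model, the $\fsl_3$ Toda theory.

\smallskip
Here we extend the one-point functions of \cite{PST} to all $N$. A brane with
symmetry $\SU(p,q)$, $p+q=N$, is attached to a Hermitian matrix $C$ of
signature $(p,q)$. The bulk fields $\Theta^a(u|z)$ carry a momentum
$a=(a_1,\dots,a_N)$ with $\sum a_i=0$, and a flag represented by $u\in\SLN$.
Let $d_i$ be the ratios of consecutive leading principal minors of
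$uCu^\dagger$, and let $\si_i$ be their signs. Let $a^\si$ be the vector that
lists first the $a_i$ with $\si_i=+$ and then the others, each group in its
original order. At level $k$, with $b^2=1/(k-N)$ and $a_{ij}=a_i-a_j$, we find
\begin{equation}\label{main}
\bra\Theta^a(u|z)\ket_{C,\La}
=\frac{\CN\,\prod_i|d_i|^{a_i-\rho_i}}{|z-\bar z|^{2\De_a}}\;
\chi_\La\bigl(e^{-2\pi ib^2a^\si}\bigr)
\prod_{\substack{i<j\\ \si_i\neq\si_j}}\!\frac{\Ga(-b^2a_{ij})}{2\pi}
\prod_{\substack{i<j\\ \si_i=\si_j}}\!\frac1{\Ga(1+b^2a_{ij})}\ .
\end{equation}
Here $\rho$ is the Weyl vector and $\CN$ is the constant (\ref{norm}). The
function $\chi_\La$ is the character of a finite-dimensional irreducible
representation of $\fk=\fsl_p\oplus\fsl_q\oplus\BC$, with highest weight
\begin{equation}\label{label}
\La=\La_0+\frac{ir}{\pi b^2}\,\om_p\ .
\end{equation}
In this formula $\La_0$ is a dominant integral weight of $\fsl_p\oplus\fsl_q$,
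and the fundamental weight $\om_p$ spans the centre. For $q=0$ we have
$\fk=\fsl_N$ and there is no parameter $r$. The branes with $\La_0=0$ and real
$r$ are the analogues of the $AdS_2$ branes. They wrap the bounded symmetric
domains $\SU(p,q)/\mathrm S(\mathrm U(p)\times\mathrm U(q))$.

We establish three properties of (\ref{main}). First, it solves the
factorization constraints of all $N-1$ fundamental degenerate fields. Second,
its annulus amplitude with any compact brane ($q=0$) is a sum of twisted affine
characters with non-negative integer coefficients (Theorem \ref{cardy}). Third,
every solution of these conditions that obeys a growth bound is an integer
combination of the functions (\ref{main}), with $r$ allowed to be complex
(Theorem \ref{class}). The last two statements also sharpen \cite{PST} for
$N=2$. They dispose of the periodic functions left free there, and they fix the
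normalization of the $AdS_2$ brane without matching cut-offs.

This is a bootstrap computation. Its inputs are listed in Subsection
\ref{inputs}, and for $N\geq3$ they are assumptions, since no independent
construction of the bulk theory is available. We do not compute the open string
spectrum between two non-compact branes.

\smallskip
Section 2 describes the geometry and the zero modes. The factorization
constraints are derived and solved in Section 3, by the degenerate field method
of \cite{Te,FZZ,PST}. Section 4 introduces the open string modules. Section 5
treats the Cardy condition with a point-like brane as a probe, an idea taken
from Liouville theory \cite{ZZ}. The integrals and connection coefficients that
we need are derived in two appendices.

\section{Strings on $X_N$ -- geometry and zero modes}

\subsection{Bulk wave functions}

\paragraph{\it Notation.}
Weights lie in the hyperplane $\sum a_i=0$ of $\BC^N$, with the bilinear form
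$(a,y)=\sum a_iy_i$ and $a^2=(a,a)$. We write $e_i$ for the projection of the
$i$-th unit vector, and $s_i$ for the transposition of $i$ and $i+1$. We set
\[
e_I=\sum_{i\in I}e_i,\quad \om_m=e_{\{1,\dots,m\}},\quad
\rho_i=\tfrac{N+1}2-i,\quad \la=a-\rho,\quad V(a)=\prod_{i<j}a_{ij},\quad
n=\tbinom N2 .
\]
The bracket $[\,\cdot\,]$ around a statement equals $1$ if it is true and $0$
otherwise.

\paragraph{\it Plane waves.}
For a Hermitian matrix $M$, let $d_i(M)$ be its $i$-th leading principal minor
divided by the preceding one. The plane waves on $X_N$ are
\begin{equation}
\Phi^a(u|h)=\prod_i d_i(uhu^\dagger)^{\la_i}\ ,\qquad u\in\SLN,\quad h\in X_N\ .
\end{equation}
For $N=2$ the usual spin is given by $a_{12}=2j+1$. If $u$ is multiplied on the
left by a lower triangular matrix with diagonal entries $\beta_i$, then $\Phi^a$
acquires the factor $\prod|\beta_i|^{2\la_i}$. We say that a function with this
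property has momentum $a$.

The product of two functions of momenta $a$ and $-a$ is a density on the flag
manifold. Its integral $\int du$, taken over $\SU(N)$ with total mass one, is
$\SLN$-invariant. The functions with $a=iP$, $P$ real, are complete, with
measure
\begin{equation}\label{planch}
\frac1{N!}\,|V(P)|^2\,d^{N-1}P\,du
\end{equation}
up to a constant. Momenta related by permutations give equivalent
representations. The intertwiner from momentum $s_ia$ to momentum $a$ acts on
the rows $u_i$ of $u$ by
\begin{equation}\label{inter}
(\CI_if)(u)=\frac{a_{i,i+1}}\pi\int_\BC d^2v\;
f(u_1,\dots,u_{i+1}+vu_i,\,-u_i,\dots,u_N)\ .
\end{equation}

\subsection{Brane geometry and semi-classical couplings}

\paragraph{\it Orbits.}
Let $C$ be Hermitian, of signature $(p,q)$ with $p\geq1$, and with
$|\det C|=1$. The maps $h\mapsto ghg^\dagger$ with $gCg^\dagger=C$ form a group
$\SU(p,q)$. Put $\ep=(+,\dots,+,-,\dots,-)$ with $p$ plus signs. Since $C$ and
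$h$ can be diagonalized together, the orbits in $X_N$ are the sets
\begin{equation}\label{orbit}
\mathrm{spec}(C^{-1}h)=\{\ep_1e^{y_1},\dots,\ep_Ne^{y_N}\}\ ,\qquad
y\ \text{real},\quad \textstyle\sum y_i=0\ .
\end{equation}
They depend on $N-1$ moduli. For $y=2r\om_p$ the orbit is a bounded symmetric
domain of real dimension $2pq$. For $p=q=1$ it is the $AdS_2$ brane
$\Tr C^{-1}h=2\sinh r$.

We call a pair $i<j$ compact (c) if $\ep_i=\ep_j$, and non-compact (nc)
otherwise. The $n_c=n-pq$ compact pairs are the positive roots of $\fk$. The
Weyl group of $\fk$ is $W_K=S_p\times S_q$, and its Weyl vector is
$\rho_K=\rho-\frac N2\om_p$. We shall need the functions
\begin{equation}
\CE_y(a)=\sum_{w\in W_K}\sgn(w)\,e^{(wy,a)}\ ,\qquad
W(y)=\prod_{\rm c}2\sinh\frac{y_{ij}}2\,\prod_{\rm nc}2\cosh\frac{y_{ij}}2\ .
\end{equation}

\paragraph{\it Invariant distributions.}
The open orbits of $\SU(p,q)$ on flags are labelled by the rearrangements $\si$
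of $\ep$. Each carries an invariant function of momentum $a$,
\begin{equation}
D^a_\si(u)=\prod_i|d_i(uCu^\dagger)|^{\la_i}\;[\,\si_id_i(uCu^\dagger)>0\,]\ .
\end{equation}
We use two known facts \cite{OS,vdB}. As distributions, the $D^a_\si$ continue
meromorphically in $a$. For generic $a$ they span the invariant distributions
of momentum $a$. In Appendix A we show that
\begin{align}
\CI_i\,D^{s_ia}_{s_i\si}&=\si_i\si_{i+1}\,D^a_\si\ ,\label{ID}\\[1mm]
\int du\;\Phi^{-a}(u|h)\,D^a_\si(u)&=\frac{V(\rho)}{V(a)}\;
\frac{\CE_{-y}(a^\si)}{W(-y)}\ ,\label{poisson}
\end{align}
where $y$ is determined by $h$ through (\ref{orbit}).

Suppose that $E$ is antisymmetric under $W_K$ and $G$ is symmetric under $S_N$.
Relabelling the integration variables gives
\begin{equation}\label{unfold}
\frac1{N!}\int d^{N-1}P\;G(P)\sum_\si E(iP^\si)\,\CE_{-y}(iP^\si)
=\int d^{N-1}P\;G(P)\,E(iP)\,e^{-i(y,P)}\ ,
\end{equation}
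because there are $\binom Np$ values of $\si$ and $p!\,q!$ terms in $\CE_{-y}$.
Equations (\ref{poisson}) and (\ref{unfold}) show that the wave packet with
coefficients
\begin{equation}\label{semi}
V(a)^{-1}\sum_\si\CE_{y_0}(a^\si)\,D^a_\si(u)
\end{equation}
is proportional to $W(y)^{-1}\sum_w\sgn(w)\,\delta(y-wy_0)$. Thus (\ref{semi})
is the semi-classical coupling to the orbit $y_0$.

\section{The closed string couplings}

From now on $k>N$ is irrational, and we abbreviate $t=-b^2$. In the conventions
used for compact groups the currents have level $-k$. The central charge is
$c=(N^2-1)(1+Nb^2)$.

\subsection{Bulk fields and their operator products}\label{inputs}

\paragraph{\it The inputs.}
We make four assumptions. For $N=2$ the first three are results of
\cite{Ga,Te}, and the fourth is the factorization property used in \cite{PST}.
\begin{enumerate}
\item[(a)] There are primary fields $\Theta^a(u|z)$, meromorphic in $a$, which
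transform like $\Phi^a$ and have dimension $\De_a=\frac t2(a^2-\rho^2)$. The
closed string states are freely generated by the currents from those with
$a=iP$. The completeness relation for the ground states has the classical form
(\ref{planch}).
\item[(b)] At $\la=\om_m$ the field $\Theta^a$ reduces to a degenerate field
$h^{(m)}_{I\bar J}$, the quantum version of the $m\times m$ minors of $h$, with
$h^{(N)}=1$. Operator products of these fields are associative and diagonal.
The product of $h^{(1)}$ and $h^{(m)}$ contains $h^{(m+1)}$. At equal $u$, the
product of $\Theta^{\rho+\om_m}$ and $\Theta^a$ contains $\Theta^{a+\om_m}$
with coefficient one.
\item[(c)] Reflection at each wall of the Weyl chamber is governed by the
$H_3^+$ amplitude. In the normalization fixed in Claim \ref{ope} below,
\begin{equation}\label{refl}
\Theta^a=\frac{\Ga(1+ta_{i,i+1})}{\Ga(1-ta_{i,i+1})}\;\CI_i\,\Theta^{s_ia}\ .
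\end{equation}
\item[(d)] When $h^{(m)}$ approaches the boundary, the singlet of dimension
zero in its expansion is a multiple of the identity field.
\end{enumerate}

The $u$-derivatives of $\Theta^a$ at $u=1$ span a product of two Verma modules
$M_\la$, with highest weight vector $v_\la$. Let $f_I$, $|I|=m$, be the
standard basis of $\wedge^m\BC^N$. For generic $\la$ we have
$\wedge^m\BC^N\otimes M_\la=\bigoplus_IM_{\la+e_I}$. We normalize the $I$-th
projection by $f_I\otimes v_\la\mapsto v_{\la+e_I}$. The operator product
coefficients $c_I(a)$ are then defined by
\begin{equation}\label{OPE}
h^{(m)}_{I\bar I}(z)\,\Theta^a(1|0)=c_I(a)\,
|z|^{2(\De_{a+e_I}-\De_a-\De^{(m)})}\,\Theta^{a+e_I}(1|0)+\dots\ ,
\end{equation}
where $\De^{(m)}=\De_{\rho+\om_m}$. The dots stand for descendants and for the
other families. Assumption (b) says that $c_{\{1,\dots,m\}}=1$.

\paragraph{\it The conformal blocks.}
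For $m$-element subsets of $\{1,\dots,N\}$, write $J\sim I$ if $J$ arises from
$I$ by replacing one element. Write $J\succ I$ if, in addition, the new element
is the smaller one. In Appendix B.1 the Knizhnik--Zamolodchikov (KZ) equations
for all our blocks are reduced to
\begin{equation}\label{KZ}
x\,\partial_xg_I=t\Bigl((\la,e_I)\,g_I+\sum_{J\succ I}(g_J-g_I)
+\frac x{1-x}\sum_{J\sim I}(g_J-g_I)\Bigr)\ .
\end{equation}
For generic $a$ there is a basis of solutions $g^{(I)}$, each equal to
$x^{t(a,e_I)-tm(N-m)/2}$ times a power series. We normalize them so that the
$I$-th component of the series starts with $1$.

At $x=1$ there is one holomorphic solution $g^{\rm reg}$, with
$g^{\rm reg}(1)=(1,\dots,1)$. All other exponents there are irrational. Let
$F(g)$ be the constant term in the expansion of $\sum_Jg_J$ at $x=1$. In
Appendix B.2 we prove that
\begin{equation}\label{F}
F_I(a):=F(g^{(I)})=\Ga_m\prod_{i\in I,\;j\notin I}
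\frac{\Ga\bigl([i>j]+ta_{ij}\bigr)}{\Ga\bigl([i>j]+t(a_{ij}+1)\bigr)}\ ,\qquad
\Ga_m=\prod_{s=1}^m\frac{\Ga(1+(N+1-s)t)}{\Ga(1+st)}\ .
\end{equation}
For $m=1$ we also prove that $g^{\rm reg}=\sum_i\check F_i\,g^{(i)}$, where
\begin{equation}\label{Fcheck}
\check F_i(a)=\frac{\Ga(1-Nt)}{\Ga(1-t)}\prod_{j\neq i}
\frac{\Ga\bigl([i<j]-ta_{ij}\bigr)}{\Ga\bigl([i<j]-t(a_{ij}+1)\bigr)}\ .
\end{equation}

\begin{claim}\label{ope}
Let $\gamma(s)=\Ga(s)/\Ga(1-s)$ and $R(s)=\gamma(ts)/\gamma(t(s-1))$. After a
rescaling $\Theta^a\to e^{(\beta,\la)}\Theta^a$ with a constant vector $\beta$,
\begin{equation}\label{cI}
c_I(a)=\prod_{i\in I,\;j\notin I,\;j<i}R(a_{ji})\ .
\end{equation}
\end{claim}

To see this, fix a set $J$ with $m+1$ elements. Consider the matrix element of
$h^{(m)}(1)h^{(1)}(x)$ between highest weight vectors of momenta $a$ and
$a+e_J$. By Appendix B.1, its blocks solve the one-particle ($|I|=1$) system
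(\ref{KZ}) on the sites $J$, up to powers of $x$ and $1-x$. By (\ref{OPE}) the
matrix element is proportional to
\[
\sum_{i\in J}c_i(a)\,c_{J\setminus i}(a+e_i)\;g^{(i)}(x)\otimes g^{(i)}(\bar x)\ .
\]
At $x=1$ the field $h^{(m+1)}$ contributes a constant times
$c_J(a)\,g^{\rm reg}\otimes g^{\rm reg}$. The other channel has irrational
exponents in both factors. Apply $F$ to the second factor and compare the
coefficients of $g^{(i)}$. This shows that $c_i\,c_{J\setminus i}$ is a constant
times $c_J\check F_i/F_i$, with $F_i$ and $\check F_i$ computed on the sites
$J$. Explicitly,
\begin{equation}\label{assoc}
c_i(a)\,c_{J\setminus i}(a+e_i)=\nu_{m+1}\,c_J(a)
\prod_{j\in J,\;j<i}R(a_{ji})\prod_{j\in J,\;j>i}R(a_{ij}+1)\ ,
\end{equation}
with constants $\nu_2,\dots,\nu_N\neq0$. The choice $J=\{1,\dots,i\}$ gives
$c_i=\nu_i\prod_{j<i}R(a_{ji})$. The rescaling preserves (b) and multiplies
$c_i$ by $e^{\beta_1-\beta_i}$, so we can set all $\nu_i=1$. Equation
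(\ref{assoc}) then determines $c_J$ by induction on $|J|$, and substitution
shows that (\ref{cI}) satisfies it. This proves the claim. Products of the same
shape occur in Toda theory \cite{FL}.

\begin{rem}
Claim \ref{ope} uses neither (c) nor the completeness relation, so it can be
used to test them. For the fields $\Theta^a/\prod_{i<j}\Ga(1+ta_{ij})$, the
coefficient (\ref{cI}) becomes its classical value at $t=0$, multiplied by
$\prod_{i\in I,j\notin I}\Ga(1+t(a_{ij}+1))/\Ga(1+ta_{ij})$. This factor is
invariant under simultaneous permutations of $a$ and $I$, as (c) requires.
Moreover, $R(1-s)/R(s)=s^2/(s-1)^2$. Hence $c_I(-a-e_I)/c_I(a)$ does not depend
on $t$, as the classical completeness relation requires.
\end{rem}

\subsection{Constraints from gluing and reflection}

We glue the currents so that the group $\SU(p,q)$ defined by $C$ is unbroken.
It is convenient to work on the unit disc, whose centre corresponds to $z=i/2$
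in the half plane. The one-point function at the centre is an invariant
distribution, so it has the form $\sum_\si A_\si(a)D^a_\si(u)$. We define
$E_\si$ by
\begin{equation}\label{norm}
A_\si(a)=\frac{\CN}{(2\pi)^n\,i^{n_c}}\prod_{i<j}\Ga(ta_{ij})\;E_\si(a)\ ,\qquad
\CN=\biggl(\frac{(2\pi)^n\,b^{N^2-1}}{V(\rho)}\biggr)^{1/2}.
\end{equation}
The ratio $A_\si/\prod\Ga(1+ta_{ij})$ is a constant times $E_\si/V(a)$.
Therefore (\ref{refl}) and (\ref{ID}) give
$E_\si(a)=-\si_i\si_{i+1}E_{s_i\si}(s_ia)$. Writing $E=E_\ep$, these relations
are equivalent to
\begin{equation}\label{anti}
E_\si(a)=E(a^\si)\ ,\qquad E(wa)=\sgn(w)\,E(a)\quad\text{for } w\in W_K\ .
\end{equation}

\subsection{Constraints from the degenerate fields}

At a point of the orbit $\si$ we can use $\SLN$ covariance to arrange $u=1$ and
$C=\mathrm{diag}(\si)$. Put $\si_I=\prod_{i\in I}\si_i$ and $x=|z|^2$. We define
$g_I$ through the disc two-point function
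\begin{equation}\label{twopt}
\si_I\,\bigl\bra h^{(m)}_{I\bar I}(z)\,\Theta^a(1|0)\bigr\ket
=(1-x)^{-2\De^{(m)}}g_I(x)\ .
\end{equation}
The vector $g$ solves (\ref{KZ}). This system has no singularity for $0<x<1$,
so no continuation prescription of the kind discussed in \cite{HR,AF} is needed.
The operator product (\ref{OPE}) identifies the solution as
\[
g=\sum_I\si_I\,c_I(a)\,A_\si(a+e_I)\,g^{(I)}\ .
\]

The sum $\sum_I\si_Ih^{(m)}_{I\bar I}$ is the singlet $\Tr\wedge^m(C^{-1}h)$. By
(d), the constant $F(g)$ equals $A_\si(a)$ times a number that depends neither
on $a$ nor on $\si$. We call this number $\Ga_m\kappa_m$. Now (\ref{F}) and
(\ref{cI}) imply
\begin{equation}
c_I(a)\,F_I(a)\prod_{i<j}\frac{\Ga\bigl(t(a+e_I)_{ij}\bigr)}{\Ga(ta_{ij})}=\Ga_m\ .
\end{equation}
The cancellation takes place separately for each pair $i\in I$, $j\notin I$.
If $i<j$, the factor in $F_I$ is the inverse of the factor in the last product.
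If $i>j$, the two multiply to $1/R(a_{ji})$. We arrive at the factorization
constraints
\begin{equation}\label{shift}
\sum_{|I|=m}\si_I\,E_\si(a+e_I)=\kappa_m\,E_\si(a)\ ,\qquad m=1,\dots,N-1\ .
\end{equation}
By (\ref{anti}) it is enough to impose them for $\si=\ep$.

\subsection{Solving the constraints}

For any complex $y$, the function $E=\CE_y$ solves (\ref{anti}) and
(\ref{shift}). The number $\kappa_m$ is then the $m$-th elementary symmetric
function of the $\ep_ie^{y_i}$, in agreement with (\ref{orbit}). As $b\to0$ at
fixed $y$, the one-point function becomes proportional to (\ref{semi}).

We shall see that the Cardy condition selects
\begin{equation}\label{quant}
y=2\pi it\,(\La+\rho_K)=2r\,\om_p-2\pi ib^2(\La_0+\rho_K)\ .
\end{equation}
For these values Weyl's character formula gives
\[
\CE_y(a^\si)=\chi_\La(e^{2\pi ita^\si})
\prod_{i<j,\;\si_i=\si_j}2i\sin\pi ta_{ij}\ .
\]
Inserting this into (\ref{norm}) and using $\Ga(s)\sin\pi s=\pi/\Ga(1-s)$, we
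obtain (\ref{main}).

To describe the other solutions, we call $E$ {\it regular} if it is entire and
$|E(a)|\leq Me^{M|a|}$ for some $M$.

\begin{claim}\label{exppol}
A regular solution of (\ref{shift}) is a finite sum of terms $p(a)e^{(y,a)}$
with polynomials $p$.
\end{claim}

Let $T_i$ be the shift by $e_i$, so that $T_1\cdots T_N=1$. Put $\kappa_0=1$
and $\kappa_N=(-1)^q$. Equations (\ref{shift}) state that
\[
\prod_i(X-\ep_iT_i)\,E=\mathsf p(X)\,E\ ,\qquad
\mathsf p(X)=\sum_m(-1)^m\kappa_mX^{N-m}\ .
\]
Substituting $X=\ep_iT_i$ gives $\mathsf p(\ep_iT_i)E=0$. Hence the shifts of
$E$ span a finite-dimensional space of regular functions.

Decompose this space into joint generalized eigenspaces of the $T_i$. On each
of them the eigenvalues can be written as $e^{y_i}$ with $\sum y_i=0$. After
division by $e^{(y,a)}$, a function in the eigenspace is annihilated by a power
of every $T_i-1$. It is therefore a polynomial in $a$ with periodic
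coefficients. These coefficients are recovered from the function by finitely
many shifts and multiplications by polynomials, so they are regular. Finally, a
regular periodic function has only finitely many non-zero Fourier coefficients,
as one sees by shifting the contour in the integrals that define them. This
proves the claim.

\section{The open string modules}

Consider strings that join a brane with gluing matrix $C$ to a compact brane.
The gluing matrix of the latter is a point $h_0\in X_N$, its centre. Write the
eigenvalues of $g=C^{-1}h_0$ as $\ep_ie^{2\pi i\zeta_i}$, so that $\zeta$ is
imaginary. The currents on the strip have monodromy $\Ad g$.

\paragraph{\it Twisted modules.}
At $\zeta=0$ the currents of $\fk$ have integer modes, and the other $2pq$
currents have half-integer modes. Let $\CV_\La$ be the module that is freely
generated by the negative modes from the $\fk$-representation $\La$.

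Spectral flow by a vector $\zeta$ replaces $L_0$ by
$L_0-(\zeta,H_0)-\frac k2\zeta^2$ and the Cartan zero modes $H_0$ by
$H_0+k\zeta$. The module $\CV_\La$ is obtained by a flow with vector $\om_p/2$
from an untwisted module with highest weight
\begin{equation}\label{unflow}
\la'=\La-\tfrac k2\,\om_p\ .
\end{equation}
Using $\om_p^2=pq/N$ and $(\rho_K,\om_p)=0$, we find that its ground states have
dimension
\[
\De(\La)=\tfrac t2(\la',\la'+2\rho)-\tfrac12(\om_p,\la')-\tfrac k8\,\om_p^2
=-\tfrac{b^2}2(\La,\La+2\rho_K)+\tfrac18\,kb^2pq\ .
\]
We have $kb^2=1+Nb^2$ and $12\rho_K^2=N(N^2-1-3pq)$. Hence
\begin{equation}\label{weight}
\De(\La)-\frac c{24}=-\frac{b^2}2(\La+\rho_K)^2-\frac{N^2-1-3pq}{24}\ .
\end{equation}

\paragraph{\it Characters.}
A general relative position of the two branes is reached by a further flow with
vector $\zeta$. With $Q=e^{-2\pi T}$, the partition function of a module
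$\mathcal H$ is then
\begin{equation}\label{trace}
\Tr_{\mathcal H}\,Q^{L_0-(\zeta,H_0)-\frac k2\zeta^2-\frac c{24}}\ .
\end{equation}
Reversing the orientation of the string changes the sign of $\zeta$ and
conjugates the module. For $\CV_\La$ the trace (\ref{trace}) equals
\begin{align}
\ch_\La&=Q^{\De(\La)-\frac c{24}-\frac k2\zeta^2}\;
\frac{\chi_\La(Q^{-\zeta})}{\CD}\ ,\label{char}\\
\CD&=\prod_{l\geq1}\Bigl((1-Q^l)^{N-1}
\prod_{{\rm c},\,\pm}\bigl(1-Q^{l\pm\zeta_{ij}}\bigr)
\prod_{{\rm nc},\,\pm}\bigl(1-Q^{l-\frac12\pm\zeta_{ij}}\bigr)\Bigr)\ .\nonumber
\end{align}
Nothing in this section has used the one-point functions.

\section{The Cardy condition}

\subsection{The closed string channel}

Following Cardy \cite{Ca}, we compare (\ref{trace}) with
\[
Z=\bra B_0|\,\tilde Q^{\frac12(L_0+\bar L_0)-\frac c{24}}\,|B\ket\ ,\qquad
\tilde Q=e^{-2\pi/T}\ .
\]
Here $\bra B_0|$ is a compact brane centred at $h_0$, and $|B\ket$ has gluing
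matrix $C$.

\paragraph{\it Descendants.}
Let $Y_\alpha$ be a basis for the products of left-moving creation operators of
total level $l$. The level $l$ part of $|B\ket$ can be written uniquely as
$|B\ket_l=\sum_\alpha Y_\alpha|\psi_\alpha\ket$, where the states
$|\psi_\alpha\ket$ have no left-moving excitations. The gluing condition for
$\bra B_0|$ turns $Y_\alpha$ into a product $\tilde Y_\alpha$ of right-moving
annihilation operators. Thus
$\bra B_0|B\ket_l=\sum_\alpha\bra B_0|\tilde Y_\alpha|\psi_\alpha\ket$.

The gluing condition for $|B\ket$ turns $\tilde Y_\alpha$ back into left-movers,
\[
\sum_\beta Y_\beta\,\tilde Y_\alpha|\psi_\beta\ket=\tilde Y_\alpha|B\ket_l
=\bigl(\Ad(Ch_0^{-1})Y_\alpha\bigr)|B\ket_0\ .
\]
Since the module is free, we may compare the coefficients of $Y_\alpha$. It
follows that $\bra B_0|B\ket_l$ equals $\bra B_0|B\ket_0$ times the trace of
$\Ad(Ch_0^{-1})$ on the span of the $Y_\alpha$. This map has the same
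eigenvalues as $\Ad g$. Summing over $l$ gives
\begin{equation}\label{ann}
Z=\int\frac{d^{N-1}P}{N!}\;
\frac{|V(P)|^2\;\tilde Q^{\frac{b^2}2P^2-\frac{N^2-1}{24}}}
{\prod_{l\geq1}\det(1-\tilde Q^l\Ad g)}
\int du\;\bra\Theta^{-iP}(u)\ket_{B_0}\,\bra\Theta^{iP}(u)\ket_B\ .
\end{equation}
The sum over levels converges if $\tilde Q|e^{2\pi i\zeta_{ij}}|<1$ for all
$i,j$. Elsewhere it is defined by analytic continuation. A different constant in
the measure (\ref{planch}) would only rescale $\CN$.

\paragraph{\it Zero modes.}
Let $B_0$ be the point-like brane, which is (\ref{main}) with $C=h_0$ and
$\La=0$. Its one-point function is
$\bra\Theta^{-a}\ket_{B_0}=\CN\,\Phi^{-a}(u|h_0)/\prod\Ga(1+ta_{ij})$. Let $B$
be given by (\ref{norm}) and (\ref{anti}) with any regular $E$.

The Gamma functions in (\ref{ann}) combine into $1/(t^nV(a))$, and the
$u$-integral (\ref{poisson}) supplies $V(\rho)/V(a)$. Both denominators cancel
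against $|V(P)|^2=(-1)^nV(a)^2$. The integrand is therefore entire, and no
cut-off is needed. Using (\ref{unfold}) with $y=2\pi i\zeta$ and the value of
$\CN$, we obtain
\begin{equation}\label{gauss}
Z=\frac{b^{N-1}}{\Pi}\int d^{N-1}P\;E(iP)\,e^{2\pi(\zeta,P)-\pi b^2P^2/T}\ .
\end{equation}
The denominator is
\begin{align}
\Pi&=i^{n_c}W(-2\pi i\zeta)\,\tilde Q^{\frac{N^2-1}{24}}
\prod_{l\geq1}\det(1-\tilde Q^l\Ad g)\nonumber\\
&=\eta^{N-1}\prod_{\rm c}\frac{\theta_1(\zeta_{ij})}\eta
\prod_{\rm nc}\frac{\theta_2(\zeta_{ij})}\eta\ ,
\end{align}
where $\eta$ and the theta functions have modular parameter $i/T$.

\subsection{World-sheet duality}

\begin{thm}\label{cardy}
Let $B$ be the brane (\ref{main}) with labels $(C,\La)$, and let $B_0$ be the
compact brane with labels $(h_0,\La')$. Then, for every $h_0$,
\begin{equation}
Z=\sum_{\La''}N^{\La''}_{\La'\La}\;\ch_{\La''}\ ,
\end{equation}
where $N^{\La''}_{\La'\La}$ is the multiplicity of $\La''$ in the
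$\fk$-representation $(\La')^*|_\fk\otimes\La$. In particular, the strings that
end on the point-like brane form the single module $\CV_\La$.
\end{thm}

\begin{proof}
We use the standard modular transformations $\eta(i/T)=\sqrt T\,\eta(iT)$ and
\begin{align*}
\frac{\theta_1(s|i/T)}{\eta(i/T)}&=Q^{\frac{s^2}2+\frac1{12}}\,
\bigl(Q^{-\frac s2}-Q^{\frac s2}\bigr)\prod_{l\geq1,\,\pm}\bigl(1-Q^{l\pm s}\bigr)\ ,\\
\frac{\theta_2(s|i/T)}{\eta(i/T)}&=Q^{\frac{s^2}2-\frac1{24}}
\prod_{l\geq1,\,\pm}\bigl(1-Q^{l-\frac12\pm s}\bigr)\ .
\end{align*}
Since $\sum_{i<j}\zeta_{ij}^2=N\zeta^2$ and $N-1+2n_c-pq=N^2-1-3pq$, they give
\begin{equation}\label{Pi}
\Pi=T^{\frac{N-1}2}\,Q^{\frac N2\zeta^2+\frac{N^2-1-3pq}{24}}\;\CD\,
\prod_{\rm c}\bigl(Q^{-\zeta_{ij}/2}-Q^{\zeta_{ij}/2}\bigr)\ .
\end{equation}

First let $\La'=0$, and put $\mu=\La+\rho_K$. By (\ref{quant}) we have
$E(iP)=\sum_w\sgn(w)\,e^{2\pi b^2(w\mu,P)}$. The Gaussian integral
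(\ref{gauss}) yields
\[
Z\,\Pi=T^{\frac{N-1}2}\,Q^{-\frac{b^2}2\mu^2-\frac{\zeta^2}{2b^2}}
\sum_{w\in W_K}\sgn(w)\,Q^{-(w\mu,\zeta)}\ .
\]
We divide by (\ref{Pi}). The powers of $T$ cancel, and Weyl's formula produces
$\chi_\La(Q^{-\zeta})$. The terms in $\zeta^2$ add up to $-\frac k2\zeta^2$,
because $b^{-2}+N=k$. The remaining exponent is (\ref{weight}). Hence
$Z=\ch_\La$.

For general $\La'$ the integrand contains the extra factor
$\chi_{\La'}(e^{-2\pi ita})$, which is symmetric under $S_N$. It replaces
$\chi_\La$ by the character of $(\La')^*|_\fk\otimes\La$, and the result follows
by linearity.
\end{proof}

\subsection{Quantization and classification}

We say that a boundary state obeys the {\it Cardy condition} if its amplitude
with the point-like brane has the form (\ref{trace}) for small $\zeta$. Here
$\mathcal H$ is a module of the twisted current algebra which does not depend on
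$\zeta$. We require that it has only finitely many independent states with
$\mathrm{Re}\,L_0$ below any given bound.

\begin{thm}\label{class}
Every regular solution of (\ref{anti}) and (\ref{shift}) that obeys the Cardy
condition is a finite linear combination, with integer coefficients, of the
solutions (\ref{main}) with $r\in\BC$. At most one term has real $r$.
\end{thm}

\begin{proof}
By Claim \ref{exppol} we have $E(a)=\sum_\mu p_\mu(a)\,e^{2\pi it(\mu,a)}$. Put
$v=T\zeta$. Equations (\ref{gauss}) and (\ref{Pi}) turn the Cardy condition into
\[
\sum_\mu\tilde p_\mu(T,v)\,Q^{-\frac{b^2}2\mu^2}e^{2\pi(\mu,v)}
=Q^{\frac{N^2-1-3pq}{24}}\,\CD\,\prod_{\rm c}2\sinh\pi v_{ij}\;
\Tr_{\mathcal H}\,Q^{L_0-\frac c{24}}e^{2\pi(v,H_0)}\ .
\]
The function $\tilde p_\mu$ is the average of $p_\mu(iP)$ over a Gaussian with
mean $T\mu+v/b^2$ and variance $T/(2\pi b^2)$. It is a polynomial in $T$ and
$v$, and $\tilde p_\mu(0,v)=p_\mu(iv/b^2)$.

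The right-hand side is a series in pure powers of $Q$. Each coefficient is a
finite integer combination of exponentials $e^{2\pi(\mu,v)}$. The eigenspaces of
$L_0$ are finite-dimensional $\fk$-modules, so these exponents satisfy
$\mu_{ij}\in\BZ$ for all compact pairs. Now compare the expansions of the two
sides for $T\to\infty$ at fixed $v$. It follows that every $p_\mu$ is a constant
integer, and that only such $\mu$ occur.

By (\ref{anti}) we have $p_{w\mu}=\sgn(w)\,p_\mu$. Hence $\mu_{ij}\neq0$ for
compact pairs, and every orbit of exponents contains one vector $\La+\rho_K$
with $\La$ as in (\ref{label}). This proves the first statement.

All terms share the numbers $\kappa_m$. They therefore share the unordered list
\[
\ep_ie^{y_i}=e^{2r(\om_p)_i}\cdot\ep_i\,e^{2\pi it(\La_0+\rho_K)_i}\ ,\qquad
i=1,\dots,N\ .
\]
The components of $\La_0+\rho_K$ are rational, while $t$ is irrational. For real
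$r$, the phase of each entry thus determines $\ep_i$ and $(\La_0+\rho_K)_i$. The
moduli then determine $r$.
\end{proof}

A negative coefficient is possible only if one of the modules $\CV_\La$ involved
is reducible, because irreducible characters are linearly independent.

Theorem \ref{class} shows that the generic classical orbit (\ref{orbit}) is not
a consistent brane when $N\geq3$. The modulus along $\om_p$ stays continuous,
while the others take the discrete imaginary values (\ref{quant}). The imaginary
radius found for the spherical branes in \cite{PST} is the simplest instance. At
higher rank, continuous and imaginary moduli occur on the same brane.

\subsection{The case of $H_3^+$}

Take $C=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, and write the
first row of the flag as $(-u,1)$ with $u\in\BC$. At $z=i/2$, formula
(\ref{main}) becomes
\begin{equation}\label{ads}
\frac{\CN}{2\pi}\;|u+\bar u|^{2j}\,\Ga(-b^2(2j+1))\,e^{-r(2j+1)\sgn(u+\bar u)}\ .
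\end{equation}
This is the $AdS_2$ coupling of \cite{PST}, whose factor $\nu_b^{-j-1/2}$ is
absorbed in the normalization of the fields. For $C=1$ we recover their
spherical branes, with their discrete radii. Formula (\ref{unflow}) gives the
spin
\[
j'=-\frac12-\frac1{4b^2}+\frac{ir}{2\pi b^2}\ .
\]
This is exactly the shifted label that \cite{PST} extracted from boundary
operator products, and that \cite{Ri2} related to Liouville theory. Here it
arises from half a unit of spectral flow.

\begin{rem}
The general solution of the constraint in \cite{PST} contains arbitrary periodic
functions. Suppose that $E$ is regular and polynomially bounded on the physical
axis. Then the exponents in Claim \ref{exppol} are real, and
$\kappa_1=2\sinh r$ leaves only one of them. The roots $e^r$ and $-e^{-r}$ of
$\mathsf p$ are distinct, so there is no polynomial factor. Thus (\ref{ads}) is
unique up to a constant, without appeal to a second degenerate field.
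\end{rem}

\begin{rem}
The normalization of (\ref{ads}) has an independent test. For $r=0$ and
$\mathrm{Re}\,j<-\frac12$, the integral of $\Phi^a$ over the brane is
$|u+\bar u|^{2j}$ times
$\int_0^\infty2\pi\sinh\varrho\,\cosh^{2j}\!\varrho\;d\varrho=-2\pi/(2j+1)$.
As $b\to0$, the coupling (\ref{ads}) is therefore that of point-like branes
spread over $AdS_2$ with density $1/(4\pi^2b^2)$. This is the flat space ratio
of tensions, with $\alpha'=b^2$.

Our measure (\ref{planch}) is $\sqrt2\,\pi^2$ times that of \cite{PST}, so in
their notation we find $|A_b|^2=\pi b^3/\sqrt2$. This is $2/\pi$ times the value
obtained there by matching cut-offs.
\end{rem}

\section{Conclusions and open questions}

We have found the one-point functions (\ref{main}) of the $\SU(p,q)$-symmetric
branes in $X_N$ for all $N$, and the exact spectrum of the strings that join
them to compact branes. The two channels of the annulus agree at every relative
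position. The ground state energy of the twisted module and the level in the
spectral flow term come out correctly, although the only constant we were free
to adjust was the overall normalization.

The conditions we imposed are necessary for consistency, but we have not shown
that they are sufficient. In particular, they allow complex $r$. For $N=2$ this
leaves room for the discrete branes of \cite{Ri2}, which are differences of two
solutions (\ref{ads}) and whose status is questioned in \cite{AF}. It would be
useful to test (\ref{main}) against degenerate fields with momenta of order
$b^{-2}$.

Two parts of the $N=2$ theory remain open at higher rank. One is the reflection
amplitude for strings on a non-compact brane, with the associated spectral
density. The branes with $q=1$ are a natural place to start, because their
world-volume is a symmetric space of rank one. The other is a construction from
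the path integral, along the lines of \cite{FR1,GKR}, which could establish
assumptions (a)--(d). Finally, for $N\geq3$ the currents can also be glued with
an outer automorphism. The resulting branes, with symmetry
$\mathrm{SL}(N,\mathbb R)$ or $\SU^*(N)$, are not covered here.

\appendix

\section{Integrals on the flag manifold}

Formulas of the following type belong to the harmonic analysis of symmetric
spaces \cite{OS,Ha}, and we claim no novelty for them. We give elementary proofs
because all the signs and constants matter.

\subsection{The reflection property}

Both sides of (\ref{ID}) are invariant distributions, so it suffices to compare
them on the open orbits. We evaluate $\CI_i$ at $u=1$ and
$C=\mathrm{diag}(\si)$. In the integrand of (\ref{inter}) only $d_i$ and
$d_{i+1}$ vary. They are given by $d_i=\si_{i+1}+\si_i|v|^2$ and
$d_id_{i+1}=\si_i\si_{i+1}$. With $s=a_{i,i+1}$, the integrand is
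$|d_i|^{-s-1}$.

If $\si_i=\si_{i+1}$, the whole plane lies in the orbit $\si$. It contributes
$s\int_0^\infty(1+\xi)^{-s-1}d\xi=1$.

If $\si_i\neq\si_{i+1}$, the disc $|v|<1$ lies in the orbit $s_i\si$, and its
exterior lies in the orbit $\si$. Their contributions are
\[
s\int_0^1\xi^{-s-1}d\xi=-1\ ,\qquad s\int_0^\infty\xi^{-s-1}d\xi=0\ ,
\]
where the singularity at $\xi=0$ is defined by analytic continuation. This
proves (\ref{ID}).

\subsection{The overlap with a plane wave}

\begin{prop}\label{GT}
Let $M$ be an invertible Hermitian matrix with eigenvalues $x_1>\dots>x_N$. Let
$\la\in\BC^N$ satisfy $\mathrm{Re}(\la_i-\la_{i+1})>0$, and put
$l_i=\la_i+N-i$. Then, with $d_i=d_i(uMu^\dagger)$,
\begin{equation}\label{GTf}
\int du\,\prod_i|d_i|^{\la_i}\,[\si_id_i>0]
=\frac{V(\rho)}{V(l)\,V(x)}\;
\det_{i,j}\Bigl(\si_i^{N-i}\,|x_j|^{l_i}\,[\si_ix_j>0]\Bigr)\ .
\end{equation}
\end{prop}

\begin{proof}
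Both sides vanish unless $\si$ has the signature of $M$, so we assume that it
does. The case $N=1$ is trivial. For the induction step we use a classical fact,
see e.g.\ \cite{Ba}. The upper left $(N-1)\times(N-1)$ corner of $uMu^\dagger$
has a unitarily invariant distribution. Its eigenvalues $x'$ have the density
$(N-1)!\,V(x')/V(x)$ on the region $x_j\geq x'_j\geq x_{j+1}$.

Eliminate $d_N$ by means of $\prod d_i=\det M$, and apply (\ref{GTf}) to the
corner. The exponents for the corner are $l_i-l_N-1$, and the factors $V(x')$
cancel. Integrating each $x'_j$ over its interval gives the determinant of the
differences $\phi_i(x_j)-\phi_i(x_{j+1})$, where
\[
\phi_i(x)=\si_i^{N-i}\,\frac{|x|^{l_i-l_N}}{l_i-l_N}\,[\si_ix>0]\ ,\qquad i<N\ .
\]
This equals the $N\times N$ determinant with rows $\phi_i(x_j)$ and a last row
of ones. The last row may be replaced by $[\si_Nx_j>0]$. Indeed, the remainder
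$[\si_Nx_j<0]$ corresponds to the wrong signature and gives zero. We multiply by
$|\det M|^{l_N}$ and note that $V(\rho)=\prod_{s<N}s!$. The result is
(\ref{GTf}).
\end{proof}

To deduce (\ref{poisson}), we use invariance to move $h$ to $1$. Then
$\Phi^{-a}=1$ on $\SU(N)$, and $C$ becomes a matrix with eigenvalues
$x_i=\ep_ie^{-y_i}$. Now move the rows with $\si_i=+$ to the top of the
determinant. The sign of this shuffle combines with $\prod\si_i^{N-i}$ to give
$(-1)^{q(q-1)/2}$, and the two diagonal blocks give $\CE_{-y}(a^\si)$. We also
have $V(x)=(-1)^{q(q-1)/2}W(-y)$ and $V(l)=V(a)$. Formula (\ref{poisson})
follows by analytic continuation in $a$ and by continuity in $y$.

\section{Conformal blocks and connection coefficients}

\subsection{Reduction of the KZ equations}

Place the module $M_\la$ at $0$, two finite-dimensional representations at $x$
and $1$, and a lowest weight vector at infinity. A block is then a linear form
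$\Psi$ on the first three factors, numbered $0,1,2$. It vanishes on the image of
the total action of each lowering generator $E_{ji}$, $j>i$. With the Casimir
tensor $\Omega$, the KZ equation reads
\[
x\,\partial_x\Psi=t\,\Psi\circ\Bigl(\Omega_{01}-\frac x{1-x}\,\Omega_{12}\Bigr)\ .
\]
On $v_\la$, the operator $\Omega_{01}$ consists of its Cartan part and the terms
$E_{ji}\otimes E_{ij}$ with $i<j$. In these terms we move $E_{ji}$ to the
factors $1$ and $2$, at the cost of a sign.

\paragraph{\it The disc.}
The image of $h^{(m)}(z)$ sits at $1/\bar z$, so that $x=|z|^2$. The gluing
condition identifies $\bar f_I$ with $\si_If_I^*$, where $f^*_I$ is the dual
basis. Hence the left-hand side of (\ref{twopt}) is
$\psi_I=\Psi(v_\la\otimes f_I\otimes f_I^*)$. If $E_{ij}f_I=\pm f_J$, then
$E_{ji}f_I^*=\mp f_J^*$. Therefore $\Omega_{01}$ and $\Omega_{12}$ send $\psi_I$
to
\[
(\la,e_I)\psi_I+\sum_{J\succ I}(\psi_J-\psi_I)\qquad\text{and}\qquad
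-\frac{2\De^{(m)}}t\,\psi_I-\sum_{J\sim I}(\psi_J-\psi_I)\ ,
\]
respectively. This gives (\ref{KZ}).

The second formula also shows that $(Lg)_I=\sum_{J\sim I}(g_J-g_I)$ is minus
half the Casimir operator on the zero weight space of
$\wedge^m\BC^N\otimes(\wedge^m\BC^N)^*$. Its eigenvalues are therefore
$-s(N+1-s)$ with $0\leq s\leq\min(m,N-m)$. It is symmetric, and its kernel is
spanned by $\mathbf 1=(1,\dots,1)$. The exponents of (\ref{KZ}) at $x=1$ are
$ts(N+1-s)$.

\paragraph{\it The sphere.}
For Claim \ref{ope}, put $\psi_j=\Psi(v_\la\otimes f_j\otimes\iota_jf_J)$ for
$j\in J$, where $\iota_j$ denotes contraction. For distinct $i,j\in J$ we have
$E_{ji}\iota_jf_J=-\iota_if_J$. The two operators thus send $\psi_j$ to
\[
\Bigl(a_j-\frac{N-1}2\Bigr)\psi_j+\sum_{i\in J,\;i<j}\psi_i
\qquad\text{and}\qquad
-\frac mN\,\psi_j-\sum_{i\in J,\;i\neq j}\psi_i\ .
\]
Up to scalar terms this is the one-particle system (\ref{KZ}) on the sites $J$,
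with parameters $a_j$. Since $f_j\wedge\iota_jf_J=f_J$, the channel of
$h^{(m+1)}$ corresponds to the constant vector.

\subsection{The connection coefficients}

For $m=1$, formula (\ref{F}) is a classical property of the function
${}_NF_{N-1}$. The general case is a relative of Opdam's summation formula for
root systems \cite{Op}. Steps 1 and 2 below are an instance of the difference
equations in $a$ that accompany trigonometric KZ equations \cite{TV}. A
monotonicity argument then removes the periodic function that they leave
undetermined.

\begin{prop}
Equations (\ref{F}) and (\ref{Fcheck}) hold as identities between meromorphic
functions of $a$ and $t$.
\end{prop}

\begin{proof}
With $a_I=\sum_{i\in I}a_i$, the system (\ref{KZ}) takes the form
\begin{equation}\label{KZa}
\frac xt\,\partial_xg_I=\Bigl(a_I-\frac{m(N-m)}2\,\frac{1+x}{1-x}\Bigr)g_I
+\frac1{1-x}\sum_{J\succ I}g_J+\frac x{1-x}\sum_{J\prec I}g_J\ .
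\end{equation}
We may drop the condition $\sum a_i=0$. A common shift of the $a_i$ multiplies
the solutions by a power of $x$ and does not change $F_I$. At $x=0$ the system
is triangular. Hence the leading coefficient of $g^{(I)}_J$ vanishes unless
$J=I$ or $J$ lies below $I$ in the order generated by $\succ$.

The adjoint system has a solution $\phi$ that is holomorphic at $x=1$, with
$\phi(1)=\mathbf 1$. It is meromorphic in the parameters, with poles only at
negative rational $t$. The pairing $\phi\cdot g$ does not depend on $x$, and it
equals $F(g)$. Thus $F_I$ is meromorphic, and it suffices to prove (\ref{F}) for
$t>0$. In that case $F(g)=\lim_{x\to1}\sum_Jg_J$. Let $\varrho_I(a)$ be the
ratio of $F_I(a)$ to the right-hand side of (\ref{F}).

\smallskip
{\it Step 1: transpositions.}
Let $P_{ij}$ exchange two sites, and let $n_i$ multiply $g_I$ by $[i\in I]$. Up
to a constant, the right-hand side of (\ref{KZa}) is
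$\bigl(Y(a)+\frac x{1-x}L\bigr)g$, where
\[
Y(a)=\sum_ia_in_i+\sum_{i<j}n_jP_{ij}\ ,\qquad L=\sum_{i<j}(P_{ij}-1)\ .
\]
The operator $S=1-a_{i,i+1}P_{i,i+1}$ commutes with $L$, and it obeys
$S\,Y(a)=Y(s_ia)\,S$. To check the latter, note that only the part
$a_in_i+a_{i+1}n_{i+1}+n_{i+1}P_{i,i+1}$ of $Y$ fails to commute with
$P_{i,i+1}$. When exactly one of the two sites is occupied, this part is the
matrix $\bigl(\begin{smallmatrix}a_i&0\\1&a_{i+1}\end{smallmatrix}\bigr)$, and
the identity is a $2\times2$ computation. Otherwise it is a scalar, symmetric in
$a_i$ and $a_{i+1}$.

It follows that $Sg^{(I)}(a)$ is a multiple of $g^{(s_iI)}(s_ia)$. If $s_iI=I$,
the factor is $1-a_{i,i+1}$. If $i\notin I$ and $i+1\in I$, it is $-a_{i,i+1}$,
by triangularity. We also have $F(Sg)=(1-a_{i,i+1})F(g)$. In the two cases this
gives
\[
F_I(s_ia)=F_I(a)\ ,\qquad
F_{s_iI}(s_ia)=\frac{a_{i,i+1}-1}{a_{i,i+1}}\,F_I(a)\ .
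\]
The remaining case is the inverse of the second one. The right-hand side of
(\ref{F}) obeys the same relations, so $\varrho_{s_iI}(s_ia)=\varrho_I(a)$.

\smallskip
{\it Step 2: rotation.}
Multiply $g_I$ by $x^{[N\in I]}$. For every move that involves the site $N$,
this exchanges the two off-diagonal coefficients in (\ref{KZa}). The new vector
therefore solves the system in which the site $N$ is placed first and $a_N$ is
replaced by $a_N+1/t$. Neither the normalization of $g^{(I)}$ nor the value at
$x=1$ changes.

The right-hand side of (\ref{F}) is invariant under the same operation. Together
with Step 1, this shows that $\varrho_I(a)$ has period $1/t$ in every $a_j$.

\smallskip
{\it Step 3: monotonicity.}
By Step 1 it suffices to treat $I_0=\{1,\dots,m\}$. Let $\la$ be real, dominant
and generic, and put $G=x^{-t(\la,e_{I_0})}g^{(I_0)}$. By (\ref{KZ}),
\[
x\,\partial_xG=t\,\bigl(\mathcal L(x)-U\bigr)G\ ,\qquad
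U=\mathrm{diag}\,(\la,e_{I_0}-e_J)\ .
\]
Here $\mathcal L(x)$ does not depend on $\la$, and its off-diagonal entries are
non-negative.

Let $G^\delta$ be the solution with $G^\delta(\delta)=\mathbf 1$. For $x>\delta$
its components are positive, and they do not increase when the entries of $U$
increase. This is the comparison theorem for systems with non-negative
off-diagonal coefficients. As $\delta\to0$, $G^\delta(x)$ tends to $G(x)$.
Indeed, the other basis solutions grow as $x\to0$, so their coefficients in
$G^\delta$ tend to zero. Moreover, only $G$ has a leading vector with a non-zero
$I_0$-component, so its coefficient tends to one.

Each $e_{I_0}-e_J$ is a sum of positive roots. We conclude that
$F_{I_0}(a')\leq F_{I_0}(a)$ whenever $a'-a$ is dominant.

\smallskip
{\it Step 4: conclusion.}
Take two generic real vectors $a$ and $a'$. By Step 2 we may shift $a'$ so that
$a'-a$ is dominant. Now add $l\rho/t$ to both, where $l$ is an integer that
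tends to infinity. The values of $\varrho_{I_0}$ do not change. By Stirling's
formula, the ratio of the two positive right-hand sides of (\ref{F}) tends to
one. Hence $\varrho_{I_0}(a')\leq\varrho_{I_0}(a)$, and by symmetry
$\varrho_{I_0}$ is constant.

To find the constant we set $\la=0$. The solution $g^{(I_0)}$ is regular in $a$
at this point, because it has the largest exponent. It equals $\mathbf 1$, so
$F_{I_0}=\binom Nm$. The product in (\ref{F}) telescopes, and the right-hand
side becomes
\[
\Ga_m\prod_{s=1}^m\frac{\Ga(st)}{\Ga((N+1-s)t)}=\prod_{s=1}^m\frac{N+1-s}s
=\binom Nm\ .
\]
Thus $\varrho_I=1$, and (\ref{F}) is proved.

Finally, the adjoint of (\ref{KZa}) is the same system with $t\to-t$ and with
the order of the sites reversed. By triangularity, its normalized solutions
$\phi^{(i)}$ at $x=0$ satisfy $\phi^{(i)}\cdot g^{(j)}=\delta_{ij}$. Hence
$\check F_i=\phi^{(i)}\cdot g^{\rm reg}$ is the coefficient (\ref{F}) of the
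adjoint system. This is (\ref{Fcheck}).
\end{proof}

\end{document}
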